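# A short proof of phase diffusion for stochastic limit cycle oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giacomin, Poquet and Shapira proved that when a stable hyperbolic limit cycle is perturbed by noise of size $\varepsilon$, the dephasing converges on the time scale $\varepsilon^{-2}$ to a Brownian motion with drift. They also proved that this drift governs the winding number up to times $e^{c/\varepsilon^2}$. We give one short proof of both theorems, under the original hypotheses. The distance to the cycle, sampled at a fixed multiple of the period, satisfies a scalar inequality $r_{n+1}\le \frac12 r_n+\text{noise}$. Iterating this inequality gives confinement, and summing it gives averaging, on all the time scales at once.

## 1. The theorem

Let $F:\mathbb R^d\to\mathbb R^d$ and $G:\mathbb R^d\to\mathbb R^{d\times m}$ be locally Lipschitz, and let $\Phi_t$ be the flow of $\dot x=F(x)$. Let $(q_t)$ be a periodic solution of least period $T>0$, with orbit $M$. Write $\rho(x)=\operatorname{dist}(x,M)$ for the Euclidean distance. We assume:

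* $F$ is $C^2$ in a neighbourhood of $M$.
* $M$ is stable hyperbolic: $1$ is an algebraically simple eigenvalue of $A=D\Phi_T(q_0)$, and all other eigenvalues have modulus less than $1$.

Let $W$ be the basin of attraction of $M$. The *isochron map* $\theta:W\to\mathbb R/T\mathbb Z$ is defined by

$$|\Phi_t x-q_{\theta(x)+t}|\to0\qquad(t\to\infty).\tag{1}$$

It is classical that $W$ is open and that $\theta$ exists, is continuous on $W$, and is $C^2$ near $M$ [Gu, HPS]. These facts are needed to state the theorem, and the appendix recalls their proof. By (1), $\theta(q_s)=s$ and $\theta(\Phi_tx)=\theta(x)+t$. Hence $D\theta\,F=1$ near $M$.

Write $\overline f=\frac1T\int_0^Tf(q_s)\,ds$ for the average of $f$ over the cycle, and set

$$g=D\theta\,G,\qquad h=\tfrac12\operatorname{tr}(GG^{\mathsf t}D^2\theta),\qquad \sigma^2=\overline{|g|^2},\qquad b=\overline h .$$

Let $B$ be an $m$-dimensional Brownian motion, and let $X=X^\varepsilon$ solve the Itô equation

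$$dX_t=F(X_t)\,dt+\varepsilon\,G(X_t)\,dB_t .$$

The initial value is $\mathcal F_0$-measurable, and $X_0^\varepsilon\to x_0\in W$ in probability. Unless stated otherwise, limits are taken as $\varepsilon\to0$.

Put $x_t=\Phi_tx_0$, and let $\theta_0\in[0,T)$ represent $\theta(x_0)$. Let $\tau$ be the time at which $X$ leaves $W$ or explodes. For $t<\tau$, let $\Theta_t$ be the continuous real lift of $\theta(X_t)$ with $\Theta_0-\theta_0\in(-T/2,T/2]$. The *dephasing* is

$$u_t=\Theta_t-\theta_0-t .$$

**Theorem** (Giacomin, Poquet, Shapira [GPS]). *There is $c>0$ such that $\mathbb P(\tau>e^{c/\varepsilon^2})\to1$ and the following hold for every $t_f>0$.*

**(a)** *The process $(u_{t/\varepsilon^2})_{t\le t_f}$ converges in law in $C([0,t_f];\mathbb R)$ to $(\sigma w_t+bt)_{t\le t_f}$, where $w$ is a standard Brownian motion.*

**(b)** *For every $\beta\in(0,1)$ there is $c_\beta>0$ such that*
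$$\mathbb P\Big(|X_t-q_{\Theta_t}|\le\varepsilon^\beta\ \text{ for all } t\in\big[c_\beta|\log\varepsilon|,\ t_f\varepsilon^{-2}\big]\Big)\to1 .$$

**(c)** *If $s_\varepsilon=o(\varepsilon^{-2})$, there are $\eta_\varepsilon\to0$ such that $\mathbb P\big(\max_{t\le s_\varepsilon}|X_t-x_t|\le\eta_\varepsilon\big)\to1$.*

**(d)** *If $\varepsilon^2t_\varepsilon\to\infty$ and $t_\varepsilon\le e^{c/\varepsilon^2}$, then the winding number satisfies*
$$\frac{\lfloor\Theta_{t_\varepsilon}/T\rfloor-t_\varepsilon/T}{\varepsilon^2t_\varepsilon/T}\to b\quad\text{in probability.}$$

Parts (a)–(c) are the main result of [GPS], Theorem 2.3. Part (d) is their Theorem 2.6. The noise may be degenerate, and $\sigma=0$ is allowed. By the first assertion, it does not matter how $\Theta_t$ is defined for $t\ge\tau$.

In [GPS] the lift is normalised by $\Theta_0\in[0,T)$. This agrees with our choice with probability tending to one if $\theta_0\ne0$ or $X_0^\varepsilon=x_0$. In the remaining case, our choice avoids a spurious offset of $T$.

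## 2. Previous work and what is new

The frequency shift $b$ was derived formally by Yoshimura and Arai [YA]. The theorem was proved in [GPS], and later rigorous work has gone in other directions.

* Bressloff and MacLaurin [BM] obtain exponential exit-time bounds from exact phase and amplitude equations in a Floquet-weighted norm.
* Luçon and Poquet [LP] prove an analogue of (a) for mean-field systems.
* Adams and MacLaurin [AM] prove an infinite-dimensional analogue of (d), taking an exit-time estimate as input.
* Adams [Ad] studies the frequency at fixed noise strength through quasi-ergodic measures.

I know of no earlier proof of the full theorem that is simpler than the original one.

**The contribution of this paper is the proof.** It rests on two changes.

First, we linearise only a deterministic map, and only once, to show that it halves the distance to $M$. The noisy path is then compared with the nonlinear flow by Gronwall's inequality. Distance is a scalar, so no moving frame has to be updated as the phase wanders.

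Second, averaging requires only that the path be close to $M$ *on average in time*. This follows by summing the recursion for the distance. Rare excursions, which do occur on exponential time scales, therefore need no separate treatment.

| Task | In [GPS] | Here |
|---|---|---|
| Approaching $M$ | A logarithmic-time stage with tuned exponents (§3.1) | A fixed time |
| Confinement | Floquet projections, phase-dependent Jordan norms, a stopped stochastic convolution, and control of re-projection errors (§4) | Lemma 1 and the recursion (6) |
| Averaging | Projection onto $M$ and a separate uniform bound on phase increments (§3.1) | The sum of (6) |
| Exponential times | A second argument using large deviations, renewal domination and three types of time block (§5) | The same argument with a longer horizon |

The proof also gives the explicit bound (9). It improves $\varepsilon^\beta$ in (b) to $C\varepsilon\sqrt{|\log\varepsilon|}$, with $c_\beta$ independent of $\beta$.

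From [GPS] I keep the use of Itô's formula for $\theta(X)$ and of a union bound over time windows. Applying Itô's formula to the limit map of a flow appears earlier in Katzenberger [Ka]. Comparing a perturbed path with the flow on windows of fixed length is the usual pseudotrajectory viewpoint; see [BH]. No result from these papers is used.

Besides Itô calculus, we use two textbook facts about a continuous real local martingale $Y$ with $Y_0=0$.

* **Exponential inequality** [RY, Exercise IV.3.16]. If $\langle Y\rangle_\ell\le v$ for a constant $v>0$, then $\mathbb P(\max_{s\le\ell}|Y_s|\ge a)\le2e^{-a^2/(2v)}$ for all $a>0$.
* **Dambis–Dubins–Schwarz theorem** [RY, Theorems V.1.6–1.7]. On a possibly enlarged probability space, $Y_t=w(\langle Y\rangle_t)$ for a standard Brownian motion $w$.

## 3. Proof of the theorem

Choose a bounded open set $O\subset W$ containing the compact set $M\cup\{x_t:t\ge0\}$. Multiply $F$ and $G$ by a smooth compactly supported function equal to $1$ on $O$, keeping the original $W$ and $\theta$. This does not change $X$ before it leaves $O$. Step 2 shows that, with probability tending to one, it does not leave $O$ by time $e^{c/\varepsilon^2}$. So we may assume that $F$ and $G$ are bounded and globally Lipschitz.

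Let $L$ be a Lipschitz constant of $F$. Constants $C$ do not depend on $\varepsilon$ or on time. We write $Y=o_P(a)$ if $Y/a\to0$ in probability.

### Step 1. The flow halves the distance to the cycle

**Lemma 1.** *There are $S\in\{T,2T,\dots\}$ and $\delta>0$ such that $\rho(\Phi_Sx)\le\frac12\rho(x)$ whenever $\rho(x)\le\delta$.*

*Proof.* Let $J_s=D\Phi_s(q_0)$, so that $J_sF(q_0)=F(q_s)$ and $J_T=A$. By the spectral hypothesis, $A^k$ converges as $k\to\infty$ to a projection onto $\mathbb RF(q_0)$. Since $\Phi_{kT}$ commutes with $\Phi_s$,

$$D\Phi_{kT}(q_s)=J_sA^kJ_s^{-1}.$$

These matrices converge, uniformly in $s\in[0,T]$, to uniformly bounded projections $\Pi_s$ onto $\mathbb RF(q_s)$. Fix $S=kT$ such that $\|D\Phi_S(q_s)-\Pi_s\|\le\frac14$ for all $s\in[0,T]$.

Write $x=q_s+z$ with $|z|=\rho(x)$. Then $\Pi_sz=vF(q_s)$ with $v=O(|z|)$, because $F$ does not vanish on $M$. Taylor's formula gives, uniformly in $s$,

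$$\Phi_Sx=q_s+D\Phi_S(q_s)z+O(|z|^2),\qquad q_{s+v}=q_s+\Pi_sz+O(|z|^2).$$

Hence $\rho(\Phi_Sx)\le|\Phi_Sx-q_{s+v}|\le\frac14|z|+O(|z|^2)$. This is at most $\frac12|z|$ for small $|z|$. ∎

Put $K=e^{LS}$. Decrease $\delta$ so that the tube $U=\{\rho\le2K\delta\}$ lies in $O$ and $\theta$ is $C^2$ on a neighbourhood of $U$. The $C^1$ map $x\mapsto x-q_{\theta(x)}$ vanishes on $M$, so

$$|x-q_{\theta(x)}|\le C\rho(x)\qquad(x\in U).\tag{2}$$

Extend $g$ and $h$ from $U$ to continuous compactly supported functions on $\mathbb R^d$. Finally, fix a time $t_0\ge0$ with $\rho(x_{t_0})<\delta$.

### Step 2. A scalar recursion, and the proof of (b)

Let $N_t=\varepsilon\int_0^tG(X_s)\,dB_s$. Gronwall's inequality gives, pathwise and simultaneously for all $t,\ell\ge0$ and $y\in\mathbb R^d$,

$$\max_{s\le\ell}|X_{t+s}-\Phi_sy|\le e^{L\ell}\Big(|X_t-y|+\max_{s\le\ell}|N_{t+s}-N_t|\Big).\tag{3}$$

We use (3) with three choices of $y$.

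First take $t=0$ and $y=x_0$. For each fixed $\ell$, the exponential inequality gives $\max_{s\le\ell}|N_s|=o_P(1)$. Therefore

$$\max_{t\le\ell}|X_t-x_t|=o_P(1),\qquad\max_{t\le\ell}|u_t|=o_P(1).\tag{4}$$

To see the second statement, note that $\theta$ is continuous and $\theta(x_t)=\theta_0+t$ modulo $T$. So the first statement makes $u_t$ uniformly close to $T\mathbb Z$. As $u$ is continuous and $|u_0|\le T/2$, it is uniformly close to $0$.

Now define

$$t_n=t_0+nS,\qquad r_n=\rho(X_{t_n}),\qquad \xi_n=\max_{s\le S}|N_{t_n+s}-N_{t_n}| .$$

Since $G$ is bounded, the exponential inequality applied to each coordinate gives $\kappa>0$, independent of $n$ and $\varepsilon$, such that

$$\mathbb P(\xi_n\ge a)\le2d\,e^{-\kappa a^2/\varepsilon^2}\quad(a>0),\qquad\text{and hence}\qquad\mathbb E\,\xi_n\le C\varepsilon .\tag{5}$$

Next use (3) with $t=t_n$, $\ell=S$ and $y=X_{t_n}$. It gives $r_{n+1}\le\rho(\Phi_SX_{t_n})+K\xi_n$. By Lemma 1,

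$$\boxed{\,r_{n+1}\le\tfrac12r_n+K\xi_n\quad\text{whenever } r_n\le\delta .\,}\tag{6}$$

Finally, on the same window, take for $y$ a point $q_{\alpha_n}$ of $M$ nearest to $X_{t_n}$. Then

$$|X_{t_n+s}-q_{\alpha_n+s}|\le K(r_n+\xi_n)\qquad(0\le s\le S).\tag{7}$$

Set $c=\kappa\delta^2/(8K^2)$. Call a deterministic time $H=H_\varepsilon$ a *horizon* if $H\to\infty$ and $H\le e^{c/\varepsilon^2}$ for small $\varepsilon$. Given a horizon, put

$$\nu=\lceil H/S\rceil,\qquad\lambda=\varepsilon\sqrt{2\kappa^{-1}\log H}.$$

Then $t_\nu\ge H$, and the choice of $c$ gives $K\lambda\le\delta/2$. Consider the event

$$\mathcal E=\{X_t\in O\text{ for all }t\le t_0\}\cap\{r_0\le\delta\}\cap\{\xi_n\le\lambda\text{ for all }n<\nu\}.$$

By (4), the first two conditions hold with probability tending to one. By (5), the third fails with probability at most $2d\,\nu H^{-2}\to0$. Thus $\mathbb P(\mathcal E)\to1$.

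On $\mathcal E$, induction using (6) gives $r_n\le\delta$ for all $n\le\nu$. So (6) applies at every step. Iterating it and summing it give, respectively,

$$r_n\le2^{-n}\delta+2K\lambda\quad(n\le\nu),\qquad\qquad\sum_{n<\nu}r_n\le2\delta+2K\sum_{n<\nu}\xi_n .\tag{8}$$

On $\mathcal E$, inequality (7) also gives $\rho(X_t)\le K\delta+\delta/2<2K\delta$ for $t_0\le t\le H$. So $X$ stays in the interior of $U$ during $[t_0,H]$, and in $O$ during $[0,H]$. Taking $H=e^{c/\varepsilon^2}$ justifies the cutoff and proves that $\mathbb P(\tau>e^{c/\varepsilon^2})\to1$.

For any horizon, (2), (7) and the first bound in (8) show that, on $\mathcal E$,

$$|X_t-q_{\Theta_t}|\le C\big(2^{-t/S}+\varepsilon\sqrt{\log H}\big)\qquad(t_0\le t\le H).\tag{9}$$

Take $H=t_f\varepsilon^{-2}$ and $c_\beta=S/\log2$. For $t\ge c_\beta|\log\varepsilon|$, the right side is $O(\varepsilon\sqrt{|\log\varepsilon|})=o(\varepsilon^\beta)$. This proves **(b)**.

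### Step 3. Averaging

**Lemma 2.** *For every horizon $H$ and every continuous compactly supported $f:\mathbb R^d\to\mathbb R$,*

$$\Delta:=\max_{t\le H}\Big|\int_0^t\big(f(X_s)-\overline f\,\big)\,ds\Big|=o_P(H).$$

*Proof.* Fix $\eta>0$. Since $f$ is bounded and uniformly continuous, there is $C_\eta$ such that $|f(x)-f(y)|\le\eta+C_\eta|x-y|$ for all $x,y$. Since $S$ is a multiple of $T$, we have $\int_0^Sf(q_{\alpha+s})\,ds=S\overline f$ for *every* phase $\alpha$. Hence (7) gives

$$\Big|\int_{t_n}^{t_{n+1}}\big(f(X_s)-\overline f\,\big)\,ds\Big|\le S\eta+SKC_\eta(r_n+\xi_n).$$

An interval $[0,t]$ with $t\le H$ consists of complete windows with $n<\nu$ and a remainder of length at most $t_0+S$. By the second bound in (8), on $\mathcal E$,

$$\Delta\le2(t_0+S)\|f\|_\infty+\nu S\eta+SKC_\eta\Big(2\delta+(2K+1)\sum_{n<\nu}\xi_n\Big).$$

Now $H\to\infty$, $\nu S/H\to1$ and $\mathbb E\,\xi_n\le C\varepsilon$. Therefore $\limsup\mathbb E[\Delta\mathbf 1_{\mathcal E}]/H\le\eta$. Since $\eta$ is arbitrary and $\mathbb P(\mathcal E)\to1$, Markov's inequality completes the proof. ∎

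### Step 4. The phase

Let $Z_t=\varepsilon\int_0^tg(X_s)\,dB_s$. Apply Itô's formula to $\theta(X_t)$ from time $t_0$ until $X$ leaves the interior of $U$. The formula is local, so it applies to the lift $\Theta$. Since $D\theta\,F=1$, it reads

$$du_t=dZ_t+\varepsilon^2h(X_t)\,dt .$$

Thus, on $\mathcal E$, the process $u_t-Z_t-\varepsilon^2\int_0^th(X_s)\,ds$ is constant on $[t_0,H]$. On $[0,t_0]$ it is uniformly $o_P(1)$, by (4) and the boundedness of $g$ and $h$. Lemma 2, applied to $h$ and to $|g|^2$, now gives for every horizon

$$\max_{t\le H}|u_t-Z_t-b\varepsilon^2t|=o_P(1+\varepsilon^2H),\qquad\max_{t\le H}|\langle Z\rangle_t-\sigma^2\varepsilon^2t|=o_P(\varepsilon^2H).\tag{10}$$

**Proof of (a).** Take $H=t_f\varepsilon^{-2}$, and write $Z_t=w^\varepsilon(\langle Z\rangle_t)$ with $w^\varepsilon$ a standard Brownian motion. By (10), $\max_{t\le t_f}|\langle Z\rangle_{t/\varepsilon^2}-\sigma^2t|=o_P(1)$. The paths of $w^\varepsilon$ are uniformly continuous on $[0,\sigma^2t_f+1]$, and the law of their modulus of continuity does not depend on $\varepsilon$. Together with the first part of (10), this gives

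$$\max_{t\le t_f}\big|u_{t/\varepsilon^2}-w^\varepsilon(\sigma^2t)-bt\big|=o_P(1).\tag{11}$$

The process $w^\varepsilon(\sigma^2t)+bt$ has the law of $\sigma w_t+bt$, so (a) follows.

**Proof of (c).** Take $H=\varepsilon^{-2}$. Since $\varepsilon^2s_\varepsilon\to0$, (11) gives $\max_{t\le s_\varepsilon}|u_t|=o_P(1)$. Fix $\ell\ge t_0$. On $\mathcal E$, for $\ell\le t\le s_\varepsilon$, inequality (9) yields

$$\begin{aligned}|X_t-x_t|&\le|X_t-q_{\Theta_t}|+|q_{\Theta_t}-q_{\theta_0+t}|+|q_{\theta_0+t}-x_t|\\&\le C\big(2^{-\ell/S}+\varepsilon\sqrt{\log H}\big)+\|F\|_\infty|u_t|+\sup_{s\ge\ell}|q_{\theta_0+s}-x_s| .\end{aligned}$$

Times $t\le\ell$ are covered by (4). Let $\varepsilon\to0$ and then $\ell\to\infty$, using (1). We obtain $\max_{t\le s_\varepsilon}|X_t-x_t|=o_P(1)$, which is equivalent to (c).

**Proof of (d).** Take $H=t_\varepsilon$, so that $\varepsilon^2H\to\infty$. Then $\mathbb E Z_H^2\le\|g\|_\infty^2\,\varepsilon^2H$, so $Z_H=o_P(\varepsilon^2H)$. By (10), $u_H/(\varepsilon^2H)\to b$ in probability. Finally, $T\lfloor\Theta_H/T\rfloor-H$ differs from $u_H$ by at most $T$. This proves (d) and completes the proof of the theorem. ∎

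## Appendix. The isochron map

The facts about $\theta$ stated in Section 1 are quoted in [GPS] from [HPS]. For completeness, here is a proof by the classical return-map argument (compare [Ha, Ch. IX]).

Let $V$ be the $A$-invariant complement of $\mathbb RF(q_0)$. Choose a norm on $V$ and a number $\mu$ with $\|A|_V\|<\mu<1$. By the implicit function theorem there is a $C^2$ return time $R(y)$, defined for small $y\in V$, such that $R(0)=T$ and

$$\Psi(y):=\Phi_{R(y)}(q_0+y)-q_0\in V .$$

We have $\Psi(0)=0$. Also $D\Psi(0)y=Ay+(DR(0)y)F(q_0)$ lies in $V$, so $D\Psi(0)=A|_V$.

On a small ball $V_0\subset V$ centred at $0$, we have $\|D\Psi\|\le\mu$, and the first two derivatives of $R$ and $\Psi$ are bounded. On $V_0$ the iterates of $\Psi$ satisfy

$$|\Psi^n(y)|\le\mu^n|y|,\qquad\|D\Psi^n\|\le\mu^n,\qquad\|D^2\Psi^{n+1}\|\le\mu\|D^2\Psi^n\|+C\mu^{2n}.$$

Hence $\|D^2\Psi^n\|\le C\mu^n$, and the series $\varphi=\sum_{n\ge0}(T-R\circ\Psi^n)$ converges in $C^2(V_0)$.

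The orbit of $q_0+y$ passes through $q_0+\Psi^n(y)$ at time $\sum_{k<n}R(\Psi^k(y))$, which equals $nT-\varphi(y)+o(1)$ as $n\to\infty$. Thus $\Phi_{nT}(q_0+y)\to q_{\varphi(y)}$. By continuity of the flow, (1) holds with $\theta(q_0+y)=\varphi(y)$. The phase in (1) is unique, because solutions on $M$ with distinct phases stay a positive distance apart.

The implicit function theorem also gives a $C^2$ function $t(x)$ on an open neighbourhood $O_0$ of $q_0$ such that $\Phi_{t(x)}x\in q_0+V_0$. So $O_0\subset W$, and

$$\theta(x)=\varphi(\Phi_{t(x)}x-q_0)-t(x)$$

is $C^2$ on $O_0$.

Now let $x\in W$. Its $\omega$-limit set is a nonempty invariant subset of $M$, so it equals $M$. Hence $\Phi_tx\in O_0$ for some $t\ge0$. A neighbourhood of $x$ therefore lies in $W$, and on it $\theta=\theta\circ\Phi_t-t$ is defined and continuous. If $x\in M$, then $\Phi_t$ is $C^2$ near $x$, and so is $\theta$. ∎
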